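\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{Whybrow's infinite family of axial algebras from $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whybrow proved that the universal axial algebra of Monster type $M_{4A}$ on six axes is $12$-dimensional over the polynomial ring $\R[t]$. She also determined which of its specialisations are simple and which are Majorana algebras.

We give a short proof of these results that needs neither a multiplication table for $M_{4A}$ nor a computer. The six axes form three orthogonal pairs. We show that the sums of these pairs generate a Jordan algebra of Hermitian $3\times3$ matrices, and that their differences span a complement on which this algebra acts diagonally. The ideals, the signature of the Frobenius form and the fusion rule of the $4A$ axes can be read off from this description, and Norton's inequality becomes a sum of squares.
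\end{abstract}

\section{Introduction}

Griess \cite{Griess82} realised the Monster group as a group of automorphisms of a commutative non-associative algebra. This algebra is generated by idempotents whose eigenvectors multiply according to a fixed fusion rule. Ivanov's Majorana algebras \cite{Ivanov09}, and the more general axial algebras of Hall, Rehren and Shpectorov \cite{HRS15a}, take this behaviour as an axiom. A survey is given in \cite{MS22}.

The Majorana algebras with two generators form a finite list \cite{IPSS10}. In contrast, Whybrow \cite{W18} found a one-parameter family $M(t)$ by determining a universal algebra $M_{4A}$ on six axes. Her proof derives the products of basis vectors one after another and then checks the axioms on the resulting table. Positive definiteness and Norton's inequality are decided by computer, from matrices of sizes $12$ and $144$ with entries depending on $t$.

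We replace these calculations by a description of the algebra. If $a_i,a_{-i}$ is one of the three orthogonal pairs of axes, put $e_i=a_i+a_{-i}$ and $x_i=a_i-a_{-i}$. Then
\[
M_{4A}=H\oplus \R[t]x_1\oplus \R[t]x_2\oplus \R[t]x_3,
\]
where $H$ is a Jordan algebra of $3\times 3$ matrices in which the $e_i$ are idempotents of rank one. For $0<t<\frac16$, the $e_i$ are the projections onto three equiangular lines in $\mathbb C^3$. The angle between the lines does not determine such a triple, since a phase $\theta$ remains free. This phase is the parameter: $t=(1-\cos\theta)/12$.

Section \ref{sec:axial} fixes the definitions and Section \ref{sec:construction} builds the matrix model. In Section \ref{sec:4A} we prove that the model is universal and decide when it is simple. Sections \ref{sec:frobenius} and \ref{sec:axes} treat the Majorana axioms and the $4A$ axes. The four theorems below are Theorems 5.1, 5.2, 6.2 and 7.1 of \cite{W18}, and we know of no other proof of them. We do not revisit the $7$-dimensional algebra $M_{4B}$, which already has a short treatment in \cite{W18}.

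Several ingredients come from earlier work. Whybrow observed, as a consequence of her table, that the $4A$ axes generate a $9$-dimensional subalgebra of Jordan type $\frac12$ \cite[Corollary 7.2]{W18}. The product (\ref{eq:split}) is modelled on the way that symmetric matrices multiply the vectors indexed by lattice points in Conway's construction of the Griess algebra \cite{Conway85}. The axes $\frac12(e_i\pm x_i)$ are modelled on the pairs of Ising vectors in lattice vertex operator algebras \cite{DMZ94,Shimakura12}. Gorshkov and Staroletov \cite{GS20} proved that three primitive axes of Jordan type generate an algebra of dimension at most $9$, and identified the simple $9$-dimensional algebras of Jordan type $\frac12$ so obtained with matrix algebras. Proposition \ref{prop:nine} is a version of their bound over a ring. Its proof combines their decomposition with respect to one axis with the use of Miyamoto involutions as in \cite{HRS15b,DMRS23}. The argument about ideals follows \cite{KMS18}. None of these results is assumed: everything that we use is proved here.

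\section{Axial algebras}
\label{sec:axial}

Throughout, $R$ is a commutative unital $\R$-algebra and $V$ is a commutative, possibly non-associative, $R$-algebra. The letters $i,j,k$ stand for $1,2,3$ in some order, except in sums.

\subsection{Preliminaries}

A \emph{Frobenius form} on $V$ is a symmetric $R$-bilinear form satisfying $\langle u\cdot u',u''\rangle=\langle u,u'\cdot u''\rangle$. For $a\in V$ we write $\ad_a$ for multiplication by $a$ and $V^{(a)}_\lambda$ for its $\lambda$-eigenspace. We need the \emph{Monster} fusion rule $\mathcal M$ and the \emph{Jordan} fusion rule $\mathcal J$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\mathcal M & 1 & 0 & \frac14 & \frac1{32}\\ \hline
1 & 1 & \emptyset & \frac14 & \frac1{32}\\
0 & \emptyset & 0 & \frac14 & \frac1{32}\\
\frac14 & \frac14 & \frac14 & 1,0 & \frac1{32}\\
\frac1{32} & \frac1{32} & \frac1{32} & \frac1{32} & 1,0,\frac14
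\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\mathcal J & 1 & 0 & \frac12\\ \hline
1 & 1 & \emptyset & \frac12\\
0 & \emptyset & 0 & \frac12\\
\frac12 & \frac12 & \frac12 & 1,0
\end{array}
\]

\begin{defn}
Let $\mathcal F$ be one of these rules. An idempotent $a$ is an $\mathcal F$-\emph{axis} if $V=\bigoplus_{\lambda\in\mathcal F}V^{(a)}_\lambda$ and each product $V^{(a)}_\lambda\cdot V^{(a)}_\mu$ lies in the sum of the eigenspaces listed in the $(\lambda,\mu)$ entry. It is \emph{primitive} if $V^{(a)}_1=Ra$. An algebra generated by $\mathcal M$-axes is an \emph{axial algebra of Monster type}.
\end{defn}

The projections onto the eigenspaces of an axis $a$ are real polynomials in $\ad_a$, so every $\ad_a$-invariant submodule inherits the decomposition. Distinct eigenspaces are orthogonal for any Frobenius form. Hence, if $a$ is primitive and $\langle a,a\rangle=1$, the $1$-component of $u$ is $\langle a,u\rangle a$.

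Both rules are $C_2$-graded, with only the last eigenvalue odd. Negating the last eigenspace is therefore an automorphism that preserves every Frobenius form, the \emph{Miyamoto involution} of the axis. We denote it by $\tau(a)$ for an $\mathcal M$-axis $a$ and by $\sigma(e)$ for a $\mathcal J$-axis $e$. If $e$ is a primitive $\mathcal J$-axis and $(\,,\,)$ is a Frobenius form with $(e,e)=1$, then checking on each eigenspace gives
\begin{equation}\label{eq:jordan}
e\cdot y=(e,y)e+\tfrac14\big(y-y^{\sigma(e)}\big),\qquad
e\cdot(e\cdot y)=\tfrac12(e,y)e+\tfrac12\, e\cdot y .
\end{equation}

\subsection{The dihedral algebra of type $4A$}

The algebra $4A$ of \cite{IPSS10} has a basis consisting of four axes $a_{\pm i},a_{\pm j}$ and an idempotent $v=v_{(i,j)}$, called its $4A$ \emph{axis}. For $p=\pm i$ and $q=\pm j$, or the other way round, its products are $a_p\cdot a_{-p}=0$ and
\[
a_p\cdot a_q=\tfrac1{64}(3a_p+3a_q+a_{-p}+a_{-q}-3v),\qquad
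a_p\cdot v=\tfrac1{16}(5a_p-a_{-p}-2a_q-2a_{-q}+3v).
\]
Its form is given by $\langle a_p,a_p\rangle=1$, $\langle a_p,a_{-p}\rangle=0$, $\langle a_p,a_q\rangle=\frac1{32}$, $\langle a_p,v\rangle=\frac38$ and $\langle v,v\rangle=2$. From now on we put
\[
e_i=a_i+a_{-i},\qquad x_i=a_i-a_{-i},\qquad (\,,\,)=\tfrac12\langle\,,\,\rangle .
\]
In these terms, the relations of $4A$ are the following, together with those obtained by exchanging $i$ and $j$:
\begin{equation}\label{eq:4A}
\begin{gathered}
e_i\cdot e_i=x_i\cdot x_i=e_i,\qquad e_i\cdot x_i=x_i,\qquad e_i\cdot x_j=\tfrac1{16}x_j,\qquad x_i\cdot x_j=0,\\
v=\tfrac23(e_i+e_j-8\,e_i\cdot e_j),\qquad e_i\cdot v=\tfrac12e_i-2\,e_i\cdot e_j,\qquad x_i\cdot v=\tfrac38x_i,\qquad v\cdot v=v,\\
(e_i,e_i)=(x_i,x_i)=(v,v)=1,\qquad (e_i,e_j)=\tfrac1{16},\qquad (e_i,v)=\tfrac38,\qquad x_i\perp e_i,e_j,x_j,v .
\end{gathered}
\end{equation}

\section{Construction}
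\label{sec:construction}

\subsection{The universal algebra}

\begin{defn}
The class $\mathcal C_{4A}$ consists of the algebras $V$, over any ring $R$ as above, that carry a Frobenius form and are generated by a marked set $A=\{a_{\pm1},a_{\pm2},a_{\pm3}\}$ of primitive $\mathcal M$-axes of length $1$ such that
\begin{enumerate}[(i)]
\item $\tau(a_i)$ and $\tau(a_{-i})$ fix $a_{\pm i}$ and exchange $a_j$ with $a_{-j}$, for all $i\ne j$;
\item $a_{\pm i},a_{\pm j}$ and a vector $v_{(i,j)}$ satisfy the relations of $4A$, for all $i\neq j$.
\end{enumerate}
\end{defn}

These conditions are called \emph{property $\mathcal P$} and \emph{shape $4A$} in \cite{W18}. A \emph{morphism} in $\mathcal C_{4A}$ consists of an $\R$-algebra homomorphism of the coefficient rings and a semilinear map of the algebras that respects the products, the forms and the marked axes. The \emph{universal algebra} $M_{4A}$, with coefficient ring $R_{4A}$, is the member that has a unique morphism to every member. In \cite{W18} it is defined by generators and relations, following \cite{HRS15a}. We shall exhibit it directly.

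\subsection{Splitting axes of Jordan type}

\begin{defn}
A commutative $R$-algebra $J$ with Frobenius form $(\,,\,)$ is \emph{equiangular} if it is generated by primitive $\mathcal J$-axes $e_1,e_2,e_3$ with $(e_i,e_i)=1$ and $(e_i,e_j)=\frac1{16}$.
\end{defn}

Given such an algebra, let $\widetilde J=J\oplus Rx_1\oplus Rx_2\oplus Rx_3$, and extend the product and the form by
\begin{equation}\label{eq:split}
\begin{gathered}
y\cdot x_i=(e_i,y)x_i,\qquad x_i\cdot x_i=e_i,\qquad x_i\cdot x_j=0,\\
(y,x_i)=0,\qquad (x_i,x_i)=1,\qquad (x_i,x_j)=0\qquad\qquad(y\in J).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:split}
The form $\langle\,,\,\rangle=2(\,,\,)$ on $\widetilde J$ is Frobenius. The vectors $a_{\pm i}=\frac12(e_i\pm x_i)$ are primitive $\mathcal M$-axes of length $1$ that generate $\widetilde J$ and have property $\mathcal P$.
\end{prop}

\begin{proof}
The Frobenius identity needs checking only on triples involving some $x_i$. Both sides vanish unless the triple is $x_i,x_i,y$ in some order, with $y\in J$, and then both sides equal $2(e_i,y)$.

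The vectors $a_{\pm i}$ are idempotents of length $1$ with product $0$, and the six of them clearly generate $\widetilde J$. Let $J_0$ and $J_{1/2}$ be the eigenspaces of $e_i$ in $J$. They are orthogonal to $e_i$, so $x_i$ annihilates them. Therefore the eigenspaces of $a_{\pm i}$ for $1,0,\frac14,\frac1{32}$ are, respectively,
\[
Ra_{\pm i},\qquad Ra_{\mp i}\oplus J_0,\qquad J_{1/2},\qquad Rx_j\oplus Rx_k .
\]
By (\ref{eq:split}), the last of these is the odd part of a $C_2$-grading with even part $J\oplus Rx_i$. This gives the last row of $\mathcal M$, and also property $\mathcal P$. The other entries of $\mathcal M$ follow from the rule $\mathcal J$ for $e_i=a_i+a_{-i}$, because $a_{\mp i}$ annihilates $J_0$ and acts as a scalar on $J_{1/2}$.
\end{proof}

\subsection{The matrix model}

Let $t$ be an indeterminate, and put
\[
\delta=24t(1-6t),\qquad K=\R[t]\oplus\R[t]\omega\ \text{ with }\ \omega^2=-\delta,\qquad z=1-12t+\omega .
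\]
The ring $K$ has the conjugation $\bar\omega=-\omega$, whose fixed ring is $\R[t]$, and $z\bar z=1$. We write $X^*$ for the conjugate transpose of $X$, and $E_{ij}$ for the matrix units. Let
\[
G=(g_{ij})=\begin{pmatrix}1&1/4&\bar z/4\\ 1/4&1&1/4\\ z/4&1/4&1\end{pmatrix},
\qquad\text{so that}\qquad g_{ij}g_{ji}=\tfrac1{16},\quad g_{ij}g_{jk}g_{ki}=\tfrac1{64}z^{\pm1}.
\]
Let $H$ be the $\R[t]$-module of matrices $X\in M_3(K)$ with $X^*=X$, equipped with
\[
X\cdot Y=\tfrac12(XGY+YGX),\qquad (X,Y)=\tr(XGYG).
\]
By the cyclic invariance of the trace, this form is fixed by conjugation, symmetric and Frobenius.

\begin{lem}\label{lem:rankone}
Let $w\in K^3$ be a column and let $c\in\R$ satisfy $c\,w^*Gw=1$. Then $e=c\,ww^*$ is a primitive $\mathcal J$-axis of $H$ with $(e,e)=1$.
\end{lem}

\begin{proof}
The matrix $e$ is idempotent for the associative product $XGY$ on $M_3(K)$. So $M_3(K)$ is the direct sum of the Peirce spaces $Q_{\alpha\beta}=\{X: eGX=\alpha X,\ XGe=\beta X\}$, for $\alpha,\beta\in\{0,1\}$. The product $Q_{\alpha\beta}GQ_{\beta'\gamma}$ lies in $Q_{\alpha\gamma}$, and is zero unless $\beta=\beta'$. Hence the eigenspaces $Q_{11}$, $Q_{00}$ and $Q_{10}\oplus Q_{01}$ of $\ad_e$ obey $\mathcal J$, and so do their intersections with $H$. The $1$-component of $X\in H$ is $eGXGe=(c\,w^*GXGw)e=(e,X)e$. Finally, $(e,e)=(c\,w^*Gw)^2=1$.
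\end{proof}

\begin{prop}\label{prop:model}
The algebra $H$ is equiangular with respect to $e_i=E_{ii}$. The nine vectors $e_i$, $e_j\cdot e_k$, $e_i\cdot(e_j\cdot e_k)$ are a basis of $H$. The algebra $\widetilde H$ belongs to $\mathcal C_{4A}$, and in it $\langle a_i,v_{(j,k)}\rangle=t$.
\end{prop}

\begin{proof}
Lemma \ref{lem:rankone} applies to each $e_i$, and $(e_i,e_j)=g_{ij}g_{ji}=\frac1{16}$. Writing $p_k=g_{ik}g_{kj}E_{ij}+g_{jk}g_{ki}E_{ji}$, we have
\[
e_i\cdot e_j=\tfrac12(g_{ij}E_{ij}+g_{ji}E_{ji}),\qquad e_i\cdot(e_j\cdot e_k)=\tfrac14(p_j+p_k).
\]
So the three triple products have the same span as $p_1,p_2,p_3$. The $(i,j)$ entries of $e_i\cdot e_j$ and $p_k$ are $\frac12g_{ij}$ and $\frac14z^{\pm1}g_{ij}$. They form a basis of $K$ over $\R[t]$, since $g_{ij}$ is a unit. Thus the nine vectors are a basis of $H$, and in particular the $e_i$ generate $H$.

By Proposition \ref{prop:split}, membership of $\mathcal C_{4A}$ now amounts to the relations in (\ref{eq:4A}) that involve $v=\frac23(e_i+e_j-8\,e_i\cdot e_j)$. The formula for $e_i\cdot v$ follows from (\ref{eq:jordan}). Also $(e_i,v)=\frac23(1+\frac1{16}-\frac12)=\frac38$, which gives $x_i\cdot v=\frac38x_i$. If $\varepsilon_1,\varepsilon_2,\varepsilon_3$ is the standard basis of $K^3$, then
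\begin{equation}\label{eq:v}
v=\tfrac23ww^*,\qquad\text{where } w=\varepsilon_i-4g_{ji}\varepsilon_j \text{ and } w^*Gw=\tfrac32 .
\end{equation}
So $v\cdot v=v$ and $(v,v)=1$ by Lemma \ref{lem:rankone}.

Finally, $(e_i,e_j\cdot e_k)=\frac1{128}(z+\bar z)=\frac1{64}(1-12t)$, and so
\[
\langle a_i,v_{(j,k)}\rangle=(e_i,v_{(j,k)})=\tfrac1{12}\big(1-64(e_i,e_j\cdot e_k)\big)=t. \qedhere
\]
\end{proof}

\section{The algebra $M_{4A}$}
\label{sec:4A}

\begin{thm}\label{thm:main}
The universal algebra $M_{4A}$ is $\widetilde H$. Thus $R_{4A}$ is the polynomial ring $\R[t]$ in $t=\langle a_1,v_{(2,3)}\rangle$, and $M_{4A}$ is free of rank $12$, with basis
\[
B=A\cup\{v_{(1,2)},v_{(1,3)},v_{(2,3)}\}\cup\{a_1\cdot v_{(2,3)},\ a_2\cdot v_{(1,3)},\ a_3\cdot v_{(1,2)}\}.
\]
\end{thm}

Giving $t$ a real value turns $M_{4A}$ into a $12$-dimensional member $M(t)$ of $\mathcal C_{4A}$ over $\R$.

\begin{thm}\label{thm:simple}
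For each $t\in\R$, the algebra $M(t)$ has a unique Frobenius form for which the six axes have length $1$. The radical of this form is the largest proper ideal of $M(t)$. It has dimension $3$ if $t\in\{0,\frac16\}$ and dimension $5$ if $t=\frac94$. For all other $t$, the algebra $M(t)$ is simple.
\end{thm}

\subsection{Algebra products}

We first show that the rule (\ref{eq:split}) is forced.

\begin{prop}\label{prop:reduction}
Let $V$ belong to $\mathcal C_{4A}$, and let $J$ be the subalgebra generated by $e_1,e_2,e_3$. Then $J$ is equiangular and (\ref{eq:split}) holds in $V$.
\end{prop}

\begin{proof}
Fix $i$. For $\lambda\in\{0,\frac12\}$, let
\[
W_\lambda=V^{(a_i)}_{\lambda/2}\cap V^{(a_{-i})}_{\lambda/2}=\{y\in V: e_i\cdot y=\lambda y,\ x_i\cdot y=0\},
\]
and put $W=Re_i\oplus W_0\oplus W_{1/2}$. The Monster fusion rule for the two axes $a_{\pm i}$ gives $W_0\cdot W_\lambda\subseteq W_\lambda$. For $y,y'\in W_{1/2}$, it gives $a_{\pm i}\cdot(y\cdot y')=c\,a_{\pm i}$, where
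\[
c=\langle a_{\pm i},y\cdot y'\rangle=\langle a_{\pm i}\cdot y,y'\rangle=\tfrac14\langle y,y'\rangle .
\]
The scalar $c$ is the same for both signs, so $y\cdot y'-ce_i\in W_0$. Hence $W$ is a subalgebra in which $e_i$ is a primitive $\mathcal J$-axis. Moreover, $y\cdot x_i=(e_i,y)x_i$ and $(y,x_i)=0$ for all $y\in W$, as one sees on each of the three summands.

For $j\neq i$, the relations (\ref{eq:4A}) show that
\[
v_{(i,j)}+2e_j-\tfrac12e_i\in W_0,\qquad v_{(i,j)}-\tfrac23e_j-\tfrac13e_i\in W_{1/2}.
\]
Subtracting gives $e_j\in W$. Therefore $J\subseteq W$, and $J$ inherits the properties just found. The remaining assertions are part of (\ref{eq:4A}).
\end{proof}

\begin{prop}\label{prop:nine}
Let $J$ be an equiangular algebra over $R$. Put $\psi=(e_1,e_2\cdot e_3)$, and let $R_0=\R[\psi]\subseteq R$. Let $S$ be the $R_0$-span of the nine vectors $e_i$, $e_j\cdot e_k$, $e_i\cdot(e_j\cdot e_k)$. Then $S\cdot S\subseteq S$ and $(S,S)\subseteq R_0$.
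\end{prop}

\begin{proof}
All spans are taken over $R_0$. Let $e,b,c$ be the three generators in any order, so that $\psi=(e,b\cdot c)$. Write
\[
b=\tfrac1{16}e+b_0+b',\qquad c=\tfrac1{16}e+c_0+c',
\]
with $b_0,c_0\in J^{(e)}_0$ and $b',c'\in J^{(e)}_{1/2}$. The fusion rule gives $e\cdot(b'\cdot c')=(e,b'\cdot c')e=(\psi-\frac1{256})e$. The span $T$ of $e,b,c,e\cdot b,e\cdot c$ is also the span of $e,b_0,b',c_0,c'$. Modulo $T$, the other four generators of $S$ satisfy
\begin{align*}
b\cdot c&\equiv b_0\cdot c_0+b_0\cdot c'+b'\cdot c_0+b'\cdot c', &
2\,e\cdot(b\cdot c)&\equiv b_0\cdot c'+b'\cdot c_0,\\
2\,b\cdot(e\cdot c)&\equiv b_0\cdot c'+b'\cdot c', &
2\,c\cdot(e\cdot b)&\equiv b'\cdot c_0+b'\cdot c'.
\end{align*}
This linear system is invertible, so $S$ is spanned by
\[
e,\quad b_0,\quad b',\quad c_0,\quad c',\quad b_0\cdot c_0,\quad b_0\cdot c',\quad b'\cdot c_0,\quad b'\cdot c'.
\]
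The first eight are eigenvectors of $e$, and the last was dealt with above. Hence $e\cdot S\subseteq S$ and $(e,S)\subseteq R_0$.

By (\ref{eq:jordan}), the group $\Gamma$ generated by $\sigma(e_1),\sigma(e_2),\sigma(e_3)$ therefore preserves $S$. Let $\Omega\subseteq S$ be the union of the $\Gamma$-orbits of the $e_i$. Each $f\in\Omega$ is a primitive $\mathcal J$-axis of length $1$ with $\sigma(f)\in\Gamma$ and $(f,S)\subseteq R_0$. By (\ref{eq:jordan}) again, the span of $\Omega$ is closed under multiplication. It contains the $e_i$ and lies in $S$, so it equals $S$. Both claims follow.
\end{proof}

\subsection{The algebra structure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be any member of $\mathcal C_{4A}$, over a ring $R$. Put
\[
t_V=\langle a_1,v_{(2,3)}\rangle=\tfrac1{12}\big(1-64(e_1,e_2\cdot e_3)\big).
\]
By Proposition \ref{prop:reduction},
\[
a_i\cdot v_{(j,k)}=\tfrac13(e_i\cdot e_j+e_i\cdot e_k)-\tfrac83\,e_i\cdot(e_j\cdot e_k)+\tfrac12t_Vx_i .
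\]
So $B$ is obtained from the twelve vectors $e_i$, $x_i$, $e_j\cdot e_k$, $e_i\cdot(e_j\cdot e_k)$ by a substitution that is invertible over $\R[t_V]$. This has two consequences. By Proposition \ref{prop:model}, $B$ is a basis in the case $V=\widetilde H$. By Propositions \ref{prop:reduction} and \ref{prop:nine}, for every $V$,
\begin{quote}
$(\ast)$\quad the $\R[t_V]$-span of $B$ is closed under multiplication, and the form on it takes values in $\R[t_V]$.
\end{quote}

Now consider $V\times\widetilde H$ over the ring $R\times\R[t]$, with componentwise operations and form, and with the diagonal pairs of axes marked. It is generated by these axes, since $(1,0)$ and $(0,1)$ are scalars, and so it belongs to $\mathcal C_{4A}$. Its parameter is $s=(t_V,t)$. Let $U$ be the $\R[s]$-span of its set $B$, to which $(\ast)$ applies. The second projection is an isomorphism from $\R[s]$ to $\R[t]$, and it takes the twelve vectors spanning $U$ to a basis of $\widetilde H$. So it is also an isomorphism from $U$ to $\widetilde H$. Its inverse, followed by the first projection, is a morphism $\widetilde H\to V$. There is no other, because a morphism must send $t$ to $t_V$ and is prescribed on the generating set $A$.
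\end{proof}

To find the radical, we diagonalise the form. The leading principal minors of $G$ are $1$, $\frac{15}{16}$ and $\det G=\frac{13}{16}+\frac1{64}(z+\bar z)=\frac3{32}(9-4t)$. The first two are units, so the Gram--Schmidt process gives a unitriangular matrix $P$ over $K$ with
\[
G=P^*\operatorname{diag}(d_1,d_2,d_3)\,P,\qquad d_1=1,\quad d_2=\tfrac{15}{16},\quad d_3=d:=\tfrac1{10}(9-4t).
\]
For any $X\in M_3(K)$, write the entries of $PXP^*$ as $\xi_{lm}+\eta_{lm}\omega$ with $\xi_{lm},\eta_{lm}\in\R[t]$. Then
\begin{equation}\label{eq:squares}
\tr(XGX^*G)=\sum_{l,m}d_ld_m\big(\xi_{lm}^2+\delta\,\eta_{lm}^2\big).
\end{equation}

\begin{prop}\label{prop:diagonal}
The algebra $M_{4A}$ has an orthogonal basis whose squared lengths are, up to positive real factors,
\[
1,\ 1,\ 1,\ 1,\ 1,\ 1,\ \delta,\ d,\ d,\ d^2,\ d\delta,\ d\delta .
\]
\end{prop}

\begin{proof}
The map $X\mapsto PXP^*$ is a linear bijection of $H$. In (\ref{eq:squares}), the diagonal entries contribute $1,1,d^2$. The entry $(1,2)$ contributes $1,\delta$, and each of the entries $(1,3)$ and $(2,3)$ contributes $d,d\delta$. The $x_i$ contribute $1,1,1$.
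\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
For any Frobenius form, the orthogonal complement of an ideal is an ideal, and an ideal containing $A$ is the whole algebra. If the axes have length $1$, then $\langle a,u\rangle$ for $a\in A$ is determined by the $1$-component of $u$. So the difference of two such forms has $A$ in its radical, and is zero.

Let $I$ be an ideal. Suppose that $\langle a,u\rangle\ne0$ for some $a\in A$ and $u\in I$. Then $I$ contains the $1$-component of $u$, and hence contains $a$. As $\langle a_{\pm i},a_{\pm j}\rangle=\frac1{32}$, repeating this argument shows that $A\subseteq I$. So if $I$ is proper, then $A\subseteq I^\perp$, which means that $I$ lies in the radical. The radical is itself a proper ideal, and Proposition \ref{prop:diagonal} gives its dimension.
\end{proof}

\section{The Frobenius form on the algebra $M_{4A}$}
\label{sec:frobenius}

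In this section $t$ is real. Put
\[
N(u,u')=(u\cdot u,\,u'\cdot u')-(u\cdot u',\,u\cdot u').
\]
\emph{Norton's inequality} says that $N(u,u')\geq0$ for all $u,u'$. A \emph{Majorana algebra} is a real algebra, generated by primitive $\mathcal M$-axes of length $1$, whose Frobenius form is positive definite and satisfies this inequality.

\begin{thm}\label{thm:majorana}
The form on $M(t)$ is positive definite exactly when $0<t<\frac16$. It is positive semidefinite exactly when $0\le t\le\frac16$, and this is also the exact range in which Norton's inequality holds. So $M(t)$ is a Majorana algebra precisely for $0<t<\frac16$. For $t\in\{0,\frac16\}$, the quotient of $M(t)$ by its radical is a $9$-dimensional Majorana algebra.
\end{thm}

\begin{proof}
We have $\delta\ge0$ exactly when $0\le t\le\frac16$, and then $d>0$. So the claims about definiteness follow from Proposition \ref{prop:diagonal}.

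Let $u=X+\sum\alpha_ix_i$ and $u'=Y+\sum\beta_ix_i$, with $X,Y\in H$. By (\ref{eq:split}),
\[
u\cdot u'=X\cdot Y+\sum_i\alpha_i\beta_ie_i+\sum_i(e_i,\beta_iX+\alpha_iY)x_i .
\]
With $Z_i=\beta_iX-\alpha_iY$, expanding gives
\begin{equation}\label{eq:norton}
N(u,u')=N(X,Y)+\sum_i\Big[(e_i,Z_i\cdot Z_i)-(e_i,Z_i)^2\Big]+\frac1{16}\sum_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)^2 .
\end{equation}
Since $(e_i,Z_i\cdot Z_i)=(e_i\cdot Z_i,Z_i)$, the $i$-th bracket equals $\frac12(Z_i',Z_i')$, where $Z_i'$ is the $\frac12$-component of $Z_i$ with respect to $e_i$. For the first term, let $C=XGY-YGX$, so that $C^*=-C$. Then
\[
N(X,Y)=\tfrac12\tr\big((XG)^2(YG)^2\big)-\tfrac12\tr\big((XGYG)^2\big)=\tfrac14\tr(CGC^*G).
\]
If $0\le t\le\frac16$, then (\ref{eq:squares}) shows that every term of (\ref{eq:norton}) is non-negative.

For any other $t$ we have $\delta<0$. Take $Z=\omega(E_{12}-E_{21})\in H$. Then $e_1\cdot Z=\frac12Z$ and $(Z,Z)=\frac{15}8\delta$, so
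\[
N(e_1,Z)=\tfrac12(Z,Z)-\tfrac14(Z,Z)=\tfrac{15}{32}\delta<0 .
\]

Finally, for $t\in\{0,\frac16\}$, the radical is a $3$-dimensional ideal. The primitive axes and Norton's inequality pass to the quotient, on which the form is positive definite.
\end{proof}

\section{The $4A$ axes in $M_{4A}$}
\label{sec:axes}

\begin{thm}\label{thm:fusion}
Each $v_{(i,j)}$ is an idempotent, and $M_{4A}$ is the direct sum of its eigenspaces. These obey the following fusion rule.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & 1 & 0 & \frac12 & \frac38 & t\\ \hline
1 & 1 & \emptyset & \frac12 & \frac38 & t\\
0 & \emptyset & 0 & \frac12 & \frac38 & t\\
\frac12 & \frac12 & \frac12 & 1,0 & \frac38 & t\\
\frac38 & \frac38 & \frac38 & \frac38 & 1,0,\frac12 & \emptyset\\
t & t & t & t & \emptyset & 1,0,\frac12
\end{array}
\]
The same holds in $M(t)$ for real $t\notin\{1,0,\frac12,\frac38\}$. The rule is graded by $C_2\times C_2$, with $1,0,\frac12$ in the identity component and with $\frac38$ and $t$ assigned to two generators. For $t=\frac38$, the last two eigenspaces merge and the resulting rule is graded by $C_2$.
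\end{thm}

\begin{proof}
By (\ref{eq:v}) and Lemma \ref{lem:rankone}, $v=v_{(i,j)}$ is a $\mathcal J$-axis of $H$. This gives the eigenvalues $1,0,\frac12$ and the upper left corner of the table. Since $(e_i,v)=(e_j,v)=\frac38$ and $(e_k,v)=t$, the vectors $x_i,x_j,x_k$ are eigenvectors with eigenvalues $\frac38,\frac38,t$. By (\ref{eq:split}), multiplication by $H$ preserves the span of each of these vectors, their squares lie in $H$, and the product of two different ones is zero. This gives the other entries, and the gradings are visible in the table.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Conway85} J.~H. Conway, A simple construction for the Fischer--Griess monster group, \emph{Invent. Math.} 79 (1985), 513--540.

\bibitem{DMRS23} T.~De Medts, L.~Rowen and Y.~Segev, Primitive 4-generated axial algebras of Jordan type, arXiv:2301.02509.

\bibitem{DMZ94} C.~Dong, G.~Mason and Y.~Zhu, Discrete series of the Virasoro algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} 56, Part 2 (1994), 295--316.

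\bibitem{GS20} I.~Gorshkov and A.~Staroletov, On primitive 3-generated axial algebras of Jordan type, arXiv:2005.13791.

\bibitem{Griess82} R.~L. Griess, The friendly giant, \emph{Invent. Math.} 69 (1982), 1--102.

\bibitem{HRS15a} J.~I. Hall, F.~Rehren and S.~Shpectorov, Universal axial algebras and a theorem of Sakuma, \emph{J. Algebra} 421 (2015), 394--424.

\bibitem{HRS15b} J.~I. Hall, F.~Rehren and S.~Shpectorov, Primitive axial algebras of Jordan type, \emph{J. Algebra} 437 (2015), 79--115.

\bibitem{Ivanov09} A.~A. Ivanov, \emph{The Monster Group and Majorana Involutions}, Cambridge University Press, 2009.

\bibitem{IPSS10} A.~A. Ivanov, D.~V. Pasechnik, \'A.~Seress and S.~Shpectorov, Majorana representations of the symmetric group of degree 4, \emph{J. Algebra} 324 (2010), 2432--2463.

\bibitem{KMS18} S.~Khasraw, J.~McInroy and S.~Shpectorov, On the structure of axial algebras, arXiv:1809.10132.

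\bibitem{MS22} J.~McInroy and S.~Shpectorov, Axial algebras of Jordan and Monster type, arXiv:2209.08043.

\bibitem{Shimakura12} H.~Shimakura, Classification of Ising vectors in the vertex operator algebra $V_L^+$, \emph{Pacific J. Math.} 258 (2012), no.~2; arXiv:1202.6107.

\bibitem{W18} M.~Whybrow, An infinite family of axial algebras, arXiv:1810.00590.

\end{thebibliography}

\end{document}
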